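# Skew RSK dynamics without crystals: growth diagrams, passage times and the bijection Υ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imamura, Mucciconi and Sasamoto used the skew RSK dynamics to match pairs of skew tableaux $(P,Q)$ with quadruples $(V,W;\kappa;\nu)$. This gives a bijective proof of the Cauchy identity for $q$-Whittaker polynomials. Their argument rests on an affine bicrystal structure and on the theory of Demazure crystals. We give a short, self-contained proof of their theorem based on Fomin's local rule. The quadruple is read off from the columns of the tableaux at large times. The one delicate point, the non-negativity of the weights, follows from a Schensted type formula for the last column of a growth diagram. We also give a short proof of their extension of Greene's theorem.

## 1. Introduction

### 1.1. The goal of this paper

The Robinson–Schensted–Knuth (RSK) correspondence explains the Cauchy identity for Schur polynomials, and its extension by Sagan and Stanley [SS90] does the same for skew Schur polynomials. The $q$-Whittaker polynomials $\mathscr P_\mu$ satisfy a similar identity,

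$$\sum_\mu b_\mu(q)\,\mathscr P_\mu(\mathbf x;q)\,\mathscr P_\mu(\mathbf y;q)=\prod_{i,j=1}^n\frac1{(x_iy_j;q)_\infty},\qquad b_\mu(q)=\prod_{i\ge1}\frac1{(q;q)_{\mu_i-\mu_{i+1}}}.\tag{1.1}$$

Imamura, Mucciconi and Sasamoto [IMS23] proved (1.1) bijectively by iterating the algorithm of Sagan and Stanley. Their main theorem is a bijection $\Upsilon$ that linearizes this iteration.

To construct $\Upsilon$ they equip pairs of skew tableaux with two commuting affine crystal structures. They then move each pair along Demazure arrows to a normal form, on which the dynamics can be computed. This requires the connectedness of Demazure subgraphs and the identification of their grading with the energy function [ST12]. We know of no other proof. The recent analogue for column insertion [IMSS26] also relies on affine crystals and a connectivity theorem. The affine RSK correspondences of [CPY18, KL22] are defined by a different algorithm, the affine matrix-ball construction.

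*Our goal is to prove the theorem directly from the insertion rule and the definition of the energy.*

### 1.2. Skew RSK dynamics: an example and a question

Fix $n\ge1$. A *pair* $(P,Q)$ consists of two semi-standard tableaux with labels in $\{1,\dots,n\}$ and a common skew shape $\lambda/\rho$. Both partitions are part of the data, and the cells of $\rho$ are called *empty*.

An *internal insertion* at a cell that can be added to the empty shape makes that cell empty. If the cell carried a label, the label is inserted into the next row by Schensted's row bumping. Otherwise the cell is also added to the outer shape.

The *skew RSK map* has $n$ rounds. In round $b$ we perform on $P$ the internal insertions at the $b$-cells of $Q$, from left to right. Let $\tilde P$ be the final tableau, and let $\tilde Q$ mark with $b$ the cells gained by the outer shape in round $b$. Then $\mathbf{RSK}(P,Q)=(\tilde P,\tilde Q)$.

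Consider the running example of [IMS23], in which $n=5$:

$$P=\begin{matrix}\cdot&\cdot&\cdot&1\\ \cdot&2&3&4\\ 1&3&5\\ 2\end{matrix}\qquad\qquad Q=\begin{matrix}\cdot&\cdot&\cdot&2\\ \cdot&1&3&3\\ 2&2&5\\ 3\end{matrix}\tag{1.2}$$

For large $t$, the four columns of $\mathbf{RSK}^t(P,Q)$ have $3t,\ 2t+2,\ 2t+1,\ t+1$ empty cells. Their labels no longer change, and they are

$$V=(123,\ 12,\ 35,\ 4),\qquad W=(123,\ 25,\ 23,\ 3).$$

As we shall prove, every pair stabilizes in this way. The limiting columns form two *vertically strict tableaux* $V,W$, that is, fillings that increase strictly down columns with no condition on rows. Their common shape $\mu$ is the *asymptotic increment*. We write $V,W\in VST(\mu,n)$ and $\Phi(P,Q)=(V,W)$.

Column $j$ eventually has $d_j+t\mu_j'$ empty cells. Since the dynamics can be run backward, $V$, $W$ and the offsets $d_j$ determine the pair. This leaves one question.

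**Question.** Given $V$ and $W$, which offsets occur?

### 1.3. Results, ideas and tools

Let $\mathbb Y$ be the set of partitions, and put

$$\mathcal K(\mu)=\{\kappa\in\mathbb Z_{\ge0}^{\mu_1}:\ \kappa_j\ge\kappa_{j+1}\text{ whenever }\mu'_j=\mu'_{j+1}\}.$$

The intrinsic energy $\mathscr H=\sum_j\mathscr H_j$ is recalled in Section 2.2. The following is the main theorem of [IMS23], where it appears as Theorems 1.4 and 8.1.

**Theorem 1.1.** *There is a bijection $\Upsilon:(P,Q)\mapsto(V,W;\kappa;\nu)$ from the set of all pairs onto*

$$\bigsqcup_{\mu\in\mathbb Y}VST(\mu,n)\times VST(\mu,n)\times\mathcal K(\mu)\times\mathbb Y$$

*such that $(V,W)=\Phi(P,Q)$ and, if $\lambda/\rho$ is the shape of $P$ and $Q$,*

$$|\rho|=\mathscr H(V)+\mathscr H(W)+|\kappa|+|\nu|.\tag{1.3}$$

The idea is to define $\kappa$ and $\nu$ through the numbers $d_j-\mathscr H_j(V)-\mathscr H_j(W)$. If columns are allowed to have negative length, then bijectivity and (1.3) are nearly automatic. The real task is to recognize, at large times, whether all columns had non-negative length at time zero. For pairs with at most $N$ columns this is settled by the formula

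$$\rho'_N=\min_{1\le j\le N}\{d_j-\mathscr H_j(V)-\mathscr H_j(W)\}.\tag{1.4}$$

We obtain (1.4) by writing both $\rho'_N$ and the local energies in terms of last passage times.

Several ingredients come from earlier work.

- The expression of $\kappa$ through the offsets is derived in [IMS23, §7.5, §9.3] as a consequence of the crystal construction. We take it as the definition, so our bijection is the same as theirs.
- Growth diagrams are due to Fomin [Fom95]; see [Rob91] for the skew case and [vL98] for a similar rule on weight vectors. Periodic growth diagrams appear in [IMS23] in terms of edge variables, and in [IMSS26] for column insertion.
- Inequality (4.2) below parallels the dominance condition of [CPY18, KL22].
- Encoding insertion by identities between triangular max-plus matrices is the method of Noumi and Yamada [NoY04].
- Section 2.3 is a variant of the known link between Pitman transforms and passage times; see [BBO05] and, in the periodic case, [CGS24, E+25]. A piecewise linear formula for the energy of one-row crystals is given in [LP13].

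The step that we have not found in the literature is Theorem 5.1, together with its use to prove (1.4).

### 1.4. Outline

Section 2 fixes notation and expresses the energy as a passage time. Section 3 turns pairs into periodic growth diagrams, and Section 4 classifies these by their asymptotics. Section 5 proves the formula for the last column, and Section 6 proves Theorem 1.1. These sections use no outside results. Section 7, which is not needed for Theorem 1.1, treats Greene invariants and summation identities.

## 2. Preliminary notions

### 2.1. Tableaux as chains

Fix $N\ge1$ and let $\mathbb W^N=\{x\in\mathbb Z^N:x_1\ge\dots\ge x_N\}$. We regard $x$ as a list of column lengths, possibly negative. Its size is $|x|=\sum_jx_j$, and its row lengths are $x'_r=\#\{j:x_j\ge r\}$ for $r\in\mathbb Z$. For $x,y\in\mathbb W^N$ we write $x\prec y$ if $y-x\in\{0,1\}^N$, that is, if $y/x$ is a horizontal strip.

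A semi-standard tableau of shape $\lambda/\rho$ with $\lambda_1\le N$ is the same as a chain

$$\rho'=x^0\prec x^1\prec\dots\prec x^n=\lambda'.$$

Column $j$ contains the label $a$ exactly when $x^a_j>x^{a-1}_j$.

### 2.2. Combinatorial R-matrix and energy function

A *column* is a subset $v\subseteq\{1,\dots,n\}$. Its *counting function* on $\mathbb Z$ is defined by $v(0)=0$ and

$$v(a)-v(a-1)=\begin{cases}1&\text{if $a$ is congruent mod $n$ to a letter of $v$,}\\0&\text{otherwise.}\end{cases}$$

Thus $v(a+n)=v(a)+|v|$.

We recall the definitions of [NaY97] in the form used in [IMS23, §7.1]. Let $u,v$ be columns with $|u|\ge|v|$. List their letters in increasing order, writing "(" for a letter of $u$ and ")" for a letter of $v$, with "(" first in case of a tie. Match the parentheses cyclically, so that every ")" is matched. The energy $H(u,v)$ is the number of matched pairs that wind around the end of the word. The combinatorial $R$-matrix sends $u\otimes v$ to $\tilde v\otimes\tilde u$, where $\tilde v$ consists of the matched letters of $u$, and $\tilde u$ consists of $v$ and the unmatched letters of $u$.

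Let $V=(v_1,\dots,v_N)$ with $|v_1|\ge\dots\ge|v_N|$. Given $j$, carry the $j$-th column to the right: put $u_j=v_j$, and for $k>j$ let $u_k$ be the column $\tilde u$ obtained from $u_{k-1}\otimes v_k$. The local and intrinsic energies are

$$\mathscr H_j(V)=\sum_{k=j+1}^NH(u_{k-1},v_k),\qquad\mathscr H(V)=\sum_{j=1}^N\mathscr H_j(V).$$

Columns without letters at the right end of $V$ contribute nothing.

**Lemma 2.1.** *If $|u|\ge|v|$, then for every $a\in\mathbb Z$*

$$\max_{s\ge a}\{v(s)-u(s)\}=H(u,v)+v(a)-\tilde u(a).\tag{2.1}$$

*Proof.* Repeat the word periodically along $\mathbb Z$, so that the cyclic matching becomes the ordinary one. Let $c(a)$ count the pairs that open at a position $\le a$ and close at a position $>a$. Their closing symbols are the ones left unmatched within the part of the word to the right of $a$. Hence

$$c(a)=\max_{s\ge a}\{v(s)-u(s)\}-v(a)+u(a).$$

On the other hand, $c(0)=H(u,v)$, and $c(a)-c(a-1)$ is the number of matched "(" at $a$ minus the number of ")" at $a$. This is also the increment of $u-\tilde u$ at $a$. So $c(a)=H(u,v)+u(a)-\tilde u(a)$, and (2.1) follows. ∎

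If $|u|=|v|$, then $\tilde u=v$. Therefore, whenever $|v_j|=|v_{j+1}|$,

$$\mathscr H_j(V)-\mathscr H_{j+1}(V)=H(v_j,v_{j+1})=\max_{s\in\mathbb Z}\{v_{j+1}(s)-v_j(s)\}.\tag{2.2}$$

### 2.3. Passage times

For a chain $C=(x^0\prec\dots\prec x^A)$ and $1\le j\le N$, define

$$L_j(C)=\max_{N\ge k_1\ge\dots\ge k_A\ge j}\ \sum_{a=1}^A\big(x^a_{k_a}-x^{a-1}_{k_a}\big).$$

For a tableau, this is the length of the longest strictly decreasing subsequence in the column reading word of columns $j,\dots,N$.

**Proposition 2.2.** *Let $V$ be as above, and let $A$ be large enough in terms of $V$. If $x^a_k=x^0_k+v_k(a)$ for all $k$ and $0\le a\le A$, then*

$$L_j(C)=v_j(A)+\mathscr H_j(V)\qquad(1\le j\le N).$$

*Proof.* Put $s_k=\#\{a:k_a\ge k\}$. The path uses column $k$ for $s_{k+1}<a\le s_k$, so

$$L_j(C)=v_j(A)+\max_{0\le s_N\le\dots\le s_{j+1}\le A}\ \sum_{k=j+1}^N\big(v_k(s_k)-v_{k-1}(s_k)\big).$$

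First drop the constraint $s_{j+1}\le A$, and maximize over $s_{j+1},s_{j+2},\dots$ in turn. By (2.1), maximizing the first term over $s_{j+1}\ge s_{j+2}$ gives

$$H(u_j,v_{j+1})+v_{j+1}(s_{j+2})-u_{j+1}(s_{j+2}).$$

Adding the second term gives $H(u_j,v_{j+1})+v_{j+2}(s_{j+2})-u_{j+1}(s_{j+2})$. Apart from a constant, this has the same form as the first term. Continuing, and using (2.1) with $a=0$ at the last step, we find that the maximum is $\mathscr H_j(V)$. It is attained, so the dropped constraint is irrelevant for large $A$. ∎

## 3. Skew RSK map and local rules

### 3.1. The local rule on columns

Given $\alpha,\beta\in\mathbb W^N$, a *block* is a maximal interval of indices on which both $\alpha$ and $\beta$ are constant. Let $j\mapsto j^*$ be the involution that reverses each block. We call $(x,\alpha,\beta,y)$ a *square* if $x\prec\alpha\prec y$, $x\prec\beta\prec y$ and

$$y_j+x_{j^*}=\alpha_j+\beta_j\qquad(1\le j\le N).\tag{3.1}$$

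In a square, $\alpha-x$ is weakly increasing on each block, and $y-\beta$ is obtained from it by reversing each block.

**Lemma 3.1.** *For fixed $\alpha,\beta$, rule (3.1) is a bijection between $\{x:x\prec\alpha,\beta\}$ and $\{y:\alpha,\beta\prec y\}$. Moreover, if $x\prec\alpha,\beta\prec y$ and $x+y=\alpha+\beta$, then $(x,\alpha,\beta,y)$ is a square.*

*Proof.* Given $x$, the vector $y$ defined by (3.1) has $y-\alpha,\ y-\beta\in\{0,1\}^N$ and decreases weakly on each block. If $j$ and $j+1$ lie in different blocks, say with $\alpha_j>\alpha_{j+1}$, then $y_j\ge\alpha_j\ge\alpha_{j+1}+1\ge y_{j+1}$. So $y\in\mathbb W^N$. The same argument works from $y$ to $x$.

For the last claim, $x$ and $y$ decrease weakly and have constant sum on each block. Hence both are constant on it, and (3.1) holds. ∎

Rule (3.1) is Fomin's rule, which in terms of rows reads

$$\min(\alpha'_r,\beta'_r)-y'_{r+1}=x'_r-\max(\alpha'_{r+1},\beta'_{r+1})\qquad(r\in\mathbb Z).\tag{3.2}$$

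Indeed, let $x\prec\alpha,\beta\prec y$. Where $\alpha_j\ne\beta_j$, the values $x_j$ and $y_j$ are forced to be their minimum and maximum, so (3.1) is automatic. On the block where $\alpha_j=\beta_j=r$, both rules say that $y_j=r$ as often as $x_j=r$.

### 3.2. Periodic growth diagrams

A *growth diagram* is a map $h$ from $\mathbb Z^2$, or from a rectangle in it, to $\mathbb W^N$ such that

$$(x,\alpha,\beta,y)=\big(h(a-1,b-1),\ h(a,b-1),\ h(a-1,b),\ h(a,b)\big)\tag{3.3}$$

is always a square. It is *periodic* if $h(a+n,b)=h(a,b+n)$.

Consider a down-right lattice path invariant under translation by $(n,-n)$. Assign values in $\mathbb W^N$ to its vertices periodically, so that they increase for $\prec$ in the upward and rightward directions. By Lemma 3.1 we can complete the squares one at a time on both sides of the path. So these values extend to a unique growth diagram on $\mathbb Z^2$, which is periodic by uniqueness.

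**Proposition 3.2.** *The assignment $P=(h(a,0))_{0\le a\le n}$, $Q=(h(0,b))_{0\le b\le n}$ is a bijection between periodic growth diagrams with $h_N(0,0)\ge0$ and pairs with $\lambda_1\le N$. Under it, the skew RSK map becomes the shift $h\mapsto h(\cdot+n,\cdot)$.*

*Proof.* The first claim follows by extension from the path through $(0,n),(0,0),(n,0)$ and its translates.

For the second, let $g(a,b)$ list the column lengths of the shape formed, after round $b$, by the empty cells and the labels $\le a$. We show by induction on $a$ that during round $b$ this shape gains a horizontal strip, from left to right, and that $g$ obeys (3.2). For $a=0$ the statement about the strip is the definition of the round.

Let $a\ge1$, and let $x,\alpha,\beta,y$ be the values of $g$ as in (3.3). During the round, the region of empty cells and labels $<a$ grows from $x$ to $\beta$, lower rows first. Suppose it gains a cell in row $r$. If that cell held an $a$, this letter is bumped, and the region of labels $\le a$ gains a cell in row $r+1$. Otherwise the region of labels $\le a$ gains the same cell.

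Since lower rows are treated first, no $a$ is bumped twice. So exactly $\min(\alpha'_r,\beta'_r)-x'_r$ letters $a$ leave row $r$, and they are appended to row $r+1$ after position $\max(\alpha'_{r+1},\beta'_{r+1})$. This is (3.2). The new cells again arrive lower rows first. They form a horizontal strip, because the right side of (3.2) is non-negative. This completes the induction.

Thus $g=h$ on $[0,n]^2$, and $\mathbf{RSK}(P,Q)$ consists of the chains $h(\cdot,n)=h(\cdot+n,0)$ and $h(n,\cdot)$. ∎

## 4. Asymptotic states

We now classify all periodic growth diagrams, with no condition on the sign of $h_N(0,0)$.

**Proposition 4.1.** *For each periodic growth diagram $h$ there are unique $d\in\mathbb Z^N$ and lists of columns $V=(v_j)$, $W=(w_j)$ such that*

$$h_j(a,b)=d_j+v_j(a)+w_j(b)\qquad\text{whenever $a+b$ is large enough.}\tag{4.1}$$

*The map $h\mapsto(V,W,d)$ is a bijection onto the triples for which $|v_j|=|w_j|=:m_j$, $\ m_1\ge\dots\ge m_N$, and*

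$$d_j-d_{j+1}\ge H(v_j,v_{j+1})+H(w_j,w_{j+1})\qquad\text{whenever }m_j=m_{j+1}.\tag{4.2}$$

*Moreover, for all $(a,b)\in\mathbb Z^2$,*

$$|h(a,b)|=|d|+\sum_jv_j(a)+\sum_jw_j(b).\tag{4.3}$$

*Proof.* In a square, $y-\beta$ is obtained from $\alpha-x$ by moving the ones to the left end of each block. Hence

$$0\le\sum_jj\,(y_j-\beta_j)\le\sum_jj\,(\alpha_j-x_j),$$

and the second inequality is strict unless $x+y=\alpha+\beta$. So in each vertical strip of unit squares, all sufficiently high squares satisfy $x+y=\alpha+\beta$. Up to periodicity there are only $n$ strips, so this holds throughout a half-plane $a+b\ge T$.

There we can write $h_j(a,b)=d_j+v_j(a)+w_j(b)$, for unique functions $v_j,w_j$ that vanish at $0$ and have increments in $\{0,1\}$. Periodicity gives $v_j(a+n)-v_j(a)=w_j(b+n)-w_j(b)$, so both sides equal a constant $m_j$. Thus $v_j$ and $w_j$ are counting functions of columns of size $m_j$.

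Conversely, take any $(V,W,d)$ with $|v_j|=|w_j|=m_j$. The right side of (4.1) is periodic, has increments in $\{0,1\}$, and satisfies $x+y=\alpha+\beta$. By Lemma 3.1 and unique extension, it comes from a periodic growth diagram, necessarily unique, exactly when it lies in $\mathbb W^N$ for large $a+b$.

The difference between its coordinates $j$ and $j+1$ is $(m_j-m_{j+1})(a+b)/n+O(1)$. This rules out $m_j<m_{j+1}$ and imposes nothing when $m_j>m_{j+1}$. When $m_j=m_{j+1}$, the difference is periodic in $a$ and in $b$ separately. By (2.2), its minimum is non-negative exactly when (4.2) holds.

Finally, every square satisfies $|x|+|y|=|\alpha|+|\beta|$. So the two sides of (4.3) obey the same recursion. They agree on a half-plane, hence everywhere. ∎

Suppose $h$ comes from a pair. By Proposition 3.2 and (4.1), for large $t$ the $j$-th columns of $\mathbf{RSK}^t(P,Q)$ have $d_j+tm_j$ empty cells, followed by the letters of $v_j$ and of $w_j$ respectively. This proves the stabilization described in Section 1.2, with $\mu'=m$ and $\Phi(P,Q)=(V,W)$ once columns without letters are discarded.

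## 5. A Schensted type formula for the last column

The next theorem recovers the last column at the bottom left corner of a growth diagram from the top and right sides. It does not require periodicity.

**Theorem 5.1.** *For every growth diagram $h$ on $[0,A]^2$,*

$$h_N(0,0)=\min_{1\le j\le N}\Big\{h_j(A,A)-L_j\big(h(\cdot,A)\big)-L_j\big(h(A,\cdot)\big)\Big\}.$$

The proof uses $N\times N$ matrices with the max-plus product $(\mathsf{AB})_{il}=\max_j(\mathsf A_{ij}+\mathsf B_{jl})$. Write $[z]_{i,j}=\max_{i\le k\le j}z_k$. For $x\prec y$ define

$$\mathsf U(x,y)_{ij}=[y-x]_{j,i}\quad(i\ge j),\qquad\qquad\mathsf D(y,x)_{ij}=x_j-y_i+[y-x]_{i,j}\quad(i\le j),$$

and let all other entries be $-\infty$.

**Lemma 5.2.** *Every square satisfies $\mathsf D(\alpha,x)\,\mathsf U(x,\beta)=\mathsf U(\alpha,y)\,\mathsf D(y,\beta)$.*

*Proof.* The $(i,l)$ entries of the two sides are $X-\alpha_i$ and $Y+\beta_l$, where

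$$X=\max_{j\ge i,l}\big\{x_j+[\alpha-x]_{i,j}+[\beta-x]_{l,j}\big\},\qquad Y=\max_{j\le i,l}\big\{-y_j+[y-\alpha]_{j,i}+[y-\beta]_{j,l}\big\}.$$

The desired identity $X-Y=\alpha_i+\beta_l$ is symmetric under $(\alpha,i)\leftrightarrow(\beta,l)$, so we may assume $i\le l$. Let $J$ be the union of the blocks that meet $[i,l]$. By (3.1),

$$\epsilon:=\max_J(\alpha-x)=\max_J(y-\beta).$$

We claim that $X=\beta_l+\epsilon$.

For the lower bound take $j=\max J$. Since $\alpha-x$ increases weakly on the block of $i$, we have $[\alpha-x]_{i,j}=\epsilon$. Also $x_j+[\beta-x]_{l,j}\ge\beta_j=\beta_l$.

For the upper bound, write

$$X=x_j+(\alpha_p-x_p)+(\beta_k-x_k)\qquad\text{with }i\le p\le j,\quad l\le k\le j.$$

- If $p\le l$, then $\alpha_p-x_p\le\epsilon$, $\ x_j\le x_k$ and $\beta_k\le\beta_l$. So $X\le\beta_l+\epsilon$.
- If $p>l$, put $c=\min(p,k)\ge l$, and let $f$ be the first index in the block of $l$. Then $x_j\le x_{\max(p,k)}$ and $c^*\ge f$, so
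$$X\le\alpha_c+\beta_c-x_c=y_{c^*}\le y_f\le\beta_f+\epsilon=\beta_l+\epsilon.$$

This proves the claim.

Now set $\bar z_j=-z_{N+1-j}$. Then $(\bar y,\bar\beta,\bar\alpha,\bar x)$ is also a square. For this square and the indices $N+1-l\le N+1-i$, the quantity $X$ becomes $Y$, while $\epsilon$ is unchanged. The claim therefore gives $Y=-\alpha_i+\epsilon$. Hence $X-Y=\alpha_i+\beta_l$. ∎

*Proof of Theorem 5.1.* Follow a lattice path from $(A,0)$ to $(0,A)$, multiplying by $\mathsf U$ at each upward step and by $\mathsf D$ at each leftward step. By Lemma 5.2 the product does not depend on the path. We compute its $(N,N)$ entry in two ways.

Along the path through $(0,0)$, all the factors $\mathsf D$ come first. By triangularity, every intermediate index equals $N$. Since $\mathsf D_{NN}=0$ and $\mathsf U(x,y)_{NN}=y_N-x_N$, the entry is

$$h_N(0,A)-h_N(0,0).$$

Now take the path through $(A,A)$. By the definition of $L_j$, the product of the factors $\mathsf U$ has $(N,j)$ entry $L_j(h(A,\cdot))$. In the product of the factors $\mathsf D$ the terms $x_j-y_i$ telescope, so its $(j,N)$ entry is $h_N(0,A)-h_j(A,A)+L_j(h(\cdot,A))$. The $(N,N)$ entry of the whole product is therefore

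$$h_N(0,A)+\max_j\big\{L_j(h(A,\cdot))+L_j(h(\cdot,A))-h_j(A,A)\big\}.$$

Equating the two expressions proves the theorem. ∎

**Corollary 5.3.** *A periodic growth diagram with asymptotic data $(V,W,d)$ satisfies*

$$h_N(0,0)=\min_{1\le j\le N}\{d_j-\mathscr H_j(V)-\mathscr H_j(W)\}.$$

*Proof.* For large $A$, formula (4.1) holds on the top and right sides of $[0,A]^2$. By Proposition 2.2, the two passage times in Theorem 5.1 are $v_j(A)+\mathscr H_j(V)$ and $w_j(A)+\mathscr H_j(W)$. Subtract them from $h_j(A,A)=d_j+v_j(A)+w_j(A)$. ∎

## 6. The bijection Υ

### 6.1. Construction and proof of Theorem 1.1

Given a pair $(P,Q)$, let $(V,W)=\Phi(P,Q)$ have shape $\mu$. For large $t$, column $j$ of $\mathbf{RSK}^t(P,Q)$ has $d_j+t\mu'_j$ empty cells. Set

$$\hat\kappa_j=d_j-\mathscr H_j(V)-\mathscr H_j(W),\qquad\kappa=(\hat\kappa_1,\dots,\hat\kappa_{\mu_1}),\qquad\nu'=(\hat\kappa_{\mu_1+1},\hat\kappa_{\mu_1+2},\dots),$$

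where the local energies vanish for $j>\mu_1$. Define $\Upsilon(P,Q)=(V,W;\kappa;\nu)$. This definition does not involve $N$.

*Proof of Theorem 1.1.* Fix $N$. By (2.2), condition (4.2) says that $\hat\kappa_j\ge\hat\kappa_{j+1}$ whenever $m_j=m_{j+1}$. So Proposition 4.1 matches periodic growth diagrams bijectively with triples $(V,W,\hat\kappa)$, where $V,W$ are vertically strict tableaux of a common shape $\mu$ with $\mu_1\le N$, and $\hat\kappa\in\mathbb Z^N$ decreases weakly on each interval where $\mu'$ is constant.

By Proposition 3.2, the pairs with $\lambda_1\le N$ are the diagrams with $h_N(0,0)\ge0$. By Corollary 5.3, these are exactly the diagrams for which every $\hat\kappa_j\ge0$. The conditions on $\hat\kappa$ then say precisely that $\kappa\in\mathcal K(\mu)$ and that $\nu$ is a partition with $\nu_1\le N-\mu_1$.

Thus $\Upsilon$ is a bijection from pairs with $\lambda_1\le N$ onto quadruples with $\mu_1+\nu_1\le N$. Since $N$ is arbitrary, $\Upsilon$ is a bijection. Finally, (4.3) at the origin gives

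$$|\rho|=|d|=\mathscr H(V)+\mathscr H(W)+|\kappa|+|\nu|.\qquad∎$$

The inverse map is explicit: compute $d$ from the quadruple, write down (4.1) far from the origin, and apply (3.1) backward.

### 6.2. Further properties

The applications in [IMS23] use a few more properties of $\Upsilon$, one of which involves the *kernel* of a pair. This is the partition $\varkappa$ such that $\varkappa_r-\varkappa_{r+1}$ is the largest distance by which the first $r$ rows of both tableaux can slide left while they remain semi-standard. In terms of chains,

$$\varkappa_r-\varkappa_{r+1}=\min\{x'_r-y'_{r+1}:\ x\prec y\text{ is a step of $P$ or of $Q$}\}\qquad(r\ge1).\tag{6.1}$$

**Proposition 6.1.** *Let $\Upsilon(P,Q)=(V,W;\kappa;\nu)$. Then:*

1. *$V$ has the content of $P$, and $W$ has the content of $Q$;*
2. *$\Upsilon(Q,P)=(W,V;\kappa;\nu)$;*
3. *$\Upsilon(\mathbf{RSK}(P,Q))=(V,W;\kappa+\mu';\nu)$;*
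4. *$\lambda_1=\mu_1+\nu_1$;*
5. *$\nu$ is the kernel of $(P,Q)$.*

*Proof.* Item 1 is (4.3) on the two axes. Items 2 and 3 follow by transposing and by shifting $h$ in (4.1). For item 4, the skew RSK map never lengthens the first row, and for large $t$ that row has $\mu_1+\nu_1$ cells.

For item 5, rule (3.2) says that the minimum in (6.1) takes the same value over the top and right edges of a square as over its bottom and left edges. Flipping the squares of $[0,n]^2$ one at a time shows that the skew RSK map preserves the kernel. For fixed $r$ and large $t$, rows $r$ and $r+1$ carry no labels and have lengths $\mu_1+\nu_r$ and $\mu_1+\nu_{r+1}$. Hence $\varkappa_r-\varkappa_{r+1}=\nu_r-\nu_{r+1}$. ∎

### 6.3. A worked out example

For the pair (1.2) we have $d=(0,2,1,1)$. All local energies of $V$ vanish, and those of $W$ are $(0,1,0,0)$. Hence $\kappa=(0,1,1,1)$ and $\nu=\varnothing$, in agreement with [IMS23]. Identity (1.3) reads $4=0+1+3+0$, and (1.4) reads $\rho'_4=\min(0,1,1,1)=0$.

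## 7. Greene invariants and summation identities

### 7.1. The Sagan–Stanley correspondence

We recall this correspondence in its growth diagram form [SS90, Rob91, Fom95]. Take a partition $\nu$ and a finitely supported array $\overline M_{i,j}(k)\in\mathbb Z_{\ge0}$, with $1\le i,j\le n$ and $k\ge0$. Put $\overline M_{i,j}(k)$ balls in the unit square with top right corner $(i-(k+1)n,\,j)$, and repeat the picture with period $(n,-n)$.

Grow partitions $\Lambda(a,b)$, starting from $\Lambda=\nu$ for $a+b\ll0$. Use (3.2) for $r\ge1$, and let $y'_1$ be $\max(\alpha'_1,\beta'_1)$ plus the number of balls in the square. Reading $(P,Q)$ on the two axes gives a bijection $(\overline M;\nu)\leftrightarrow(P,Q)$ with

$$|\rho|=|\nu|+\sum_{i,j,k}k\,\overline M_{i,j}(k).$$

There are no balls in the positive quadrant, so there $\Lambda'=h$. The proof of Proposition 6.1(5) uses only (3.2) for $r\ge1$, so it also shows that this $\nu$ is the kernel of $(P,Q)$. The two correspondences therefore produce the same $\nu$.

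### 7.2. Greene invariants

Consider the balls modulo translation by $(n,-n)$. Declare one ball larger than another if it has a copy weakly to the north-east of the other, ordering the balls of a single square linearly. This defines a finite poset. Its chains and antichains are the increasing and the localized decreasing subsequences of [IMS23, §6.1]. Let $I_k$ and $D_k$ be the largest sizes of a union of $k$ chains and of $k$ antichains.

**Theorem 7.1** ([IMS23, §6.3]). *If $(\overline M;\nu)\leftrightarrow(P,Q)$ and $\mu$ is the asymptotic increment of $(P,Q)$, then $I_k=\mu_1+\dots+\mu_k$ and $D_k=\mu'_1+\dots+\mu'_k$ for all $k$.*

We use two theorems of Greene.

- For a finite matrix of balls, the first $K$ parts of the RSK shape sum to the largest number of balls covered by $K$ weakly north-east chains [Gre74].
- Every finite poset has a partition $\sigma$ with $I_k=\sigma_1+\dots+\sigma_k$ and $D_k=\sigma'_1+\dots+\sigma'_k$ for all $k$ [Gre76].

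The comparison with ordinary RSK on large regions follows the asymptotic approach to affine permutations in [CPY18].

*Proof.* We must show that $\sigma=\mu$. Fix $k$ and let $t\to\infty$. The quadrant $\{a\le tn,\ b\le0\}$ contains $t+O(1)$ copies of each ball. Let $G_t$ be the largest number of balls in it covered by $kt$ chains.

Adding $\nu$ to all row lengths commutes with the growth rule, so $\Lambda(tn,0)-\nu$ is the RSK shape of the quadrant [Fom95]. The columns of $\Lambda(tn,0)$ have lengths $t\mu'_j+O(1)$. Summing the first $kt$ rows gives

$$G_t=t(\mu_1+\dots+\mu_k)+O(1).$$

Each chain of the poset lifts to a chain in the plane, and $t+O(1)$ of its translates lie in the quadrant. Hence $G_t\ge tI_k-O(1)$.

For the opposite bound, put $l=\sigma_k$ and choose $l$ antichains covering $D_l$ balls. A chain in the plane contains at most one copy of a ball from each of these antichains. Therefore

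$$G_t\le ktl+t\,(|\sigma|-D_l)+O(1)=tI_k+O(1).$$

Dividing by $t$ gives $I_k=\mu_1+\dots+\mu_k$. ∎

### 7.3. Summation identities

As in [IMS23], we quote the formula $\mathscr P_\mu(\mathbf x;q)=\sum_{V\in VST(\mu,n)}q^{\mathscr H(V)}\mathbf x^V$ from [NaY97, ST12]. We also have $b_\mu(q)=\sum_{\kappa\in\mathcal K(\mu)}q^{|\kappa|}$.

Compose $\Upsilon$ with the Sagan–Stanley correspondence and take $\nu=\varnothing$. This gives a content preserving bijection $\overline M\leftrightarrow(V,W;\kappa)$ with

$$\sum_{i,j,k}k\,\overline M_{i,j}(k)=\mathscr H(V)+\mathscr H(W)+|\kappa|.$$

Taking generating functions yields (1.1). If instead we sum over the pairs with $\lambda_1=k$ and use Proposition 6.1(4), we obtain the refinement

$$\sum_{\rho\subseteq\lambda,\ \lambda_1=k}q^{|\rho|}s_{\lambda/\rho}(\mathbf x)s_{\lambda/\rho}(\mathbf y)=\sum_{\ell=0}^k\frac{q^\ell}{(q;q)_\ell}\sum_{\mu:\,\mu_1=k-\ell}b_\mu(q)\,\mathscr P_\mu(\mathbf x;q)\,\mathscr P_\mu(\mathbf y;q),$$

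which is [IMS23, Theorem 1.6].

## References

[BBO05] P. Biane, P. Bougerol, N. O'Connell, *Littelmann paths and Brownian paths*, Duke Math. J. 130 (2005).

[CGS24] I. Corwin, Y. Gu, E. Sorensen, *Periodic Pitman transforms and jointly invariant measures*, arXiv:2409.03613.

[CPY18] M. Chmutov, P. Pylyavskyy, E. Yudovina, *Matrix-ball construction of affine Robinson–Schensted correspondence*, Selecta Math. 24 (2018).

[E+25] E. R. Engel et al., *The discrete periodic Pitman transform: invariances, braid relations, and Burke properties*, arXiv:2508.05603.

[Fom95] S. Fomin, *Schur operators and Knuth correspondences*, J. Combin. Theory Ser. A 72 (1995).

[Gre74] C. Greene, *An extension of Schensted's theorem*, Adv. Math. 14 (1974).

[Gre76] C. Greene, *Some partitions associated with a partially ordered set*, J. Combin. Theory Ser. A 20 (1976).

[IMS23] T. Imamura, M. Mucciconi, T. Sasamoto, *Skew RSK dynamics: Greene invariants, affine crystals and applications to q-Whittaker polynomials*, Forum Math. Pi 11 (2023). Numbering refers to the June 2021 version of arXiv:2106.11922.

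[IMSS26] T. Imamura, M. Mucciconi, T. Sasamoto, T. Scrimshaw, *Skew column RSK dynamics and the box-ball system*, arXiv:2606.17525.

[KL22] J.-H. Kwon, H. Lee, *Affine RSK correspondence and crystals of level zero extremal weight modules*, arXiv:2203.00406.

[LP13] T. Lam, P. Pylyavskyy, *Intrinsic energy is a loop Schur function*, J. Comb. 4 (2013).

[NaY97] A. Nakayashiki, Y. Yamada, *Kostka polynomials and energy functions in solvable lattice models*, Selecta Math. 3 (1997).

[NoY04] M. Noumi, Y. Yamada, *Tropical Robinson–Schensted–Knuth correspondence and birational Weyl group actions*, Adv. Stud. Pure Math. 40 (2004).

[Rob91] T. Roby, *Applications and extensions of Fomin's generalization of the Robinson–Schensted correspondence to differential posets*, Ph.D. thesis, MIT, 1991.

[SS90] B. Sagan, R. Stanley, *Robinson–Schensted algorithms for skew tableaux*, J. Combin. Theory Ser. A 55 (1990).

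[ST12] A. Schilling, P. Tingley, *Demazure crystals, Kirillov–Reshetikhin crystals, and the energy function*, Electron. J. Combin. 19 (2012).

[vL98] M. van Leeuwen, *An analogue of jeu de taquin for Littelmann's crystal paths*, Sém. Lothar. Combin. 41 (1998).
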